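\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\bJ}{{\bar{J}}}
\newcommand{\D}{\mathbf{D}^b_{\mathrm{coh}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ld}{\mathbf{L}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\pj}{\mathbf{P}}
\newcommand{\lotimes}{\otimes^{\Ld}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sExt}{\underline{\mathrm{Ext}}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
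\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The twisted equivalence for elliptic threefolds]{A Direct Proof
of the Twisted Derived Equivalence for Elliptic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of C\u ald\u araru's equivalence between the
derived category of a generic elliptic threefold and a twisted derived
category of any small resolution of its relative Jacobian. It rests on
one exact triangle, which computes the convolution of the ideal of the
diagonal with its dual.
\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e bundle identifies the derived categories of an elliptic
curve and of its dual~\cite{Muk}. For an elliptic threefold without a
section, the dual fibration can be singular, and Poincar\'e sheaves
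need only exist locally. C\u ald\u araru~\cite{Cal} showed that the
equivalence survives, provided that one passes to a small resolution
and twists by a Brauer class.

His proof checks that the fibers of the kernel are mutually orthogonal,
and then appeals to a twisted form of the Bondal--Orlov--Bridgeland
criterion. Here we write down a second kernel and compute the two
composite functors.

\subsection{}
Let $f:X\to S$ be a flat projective map with connected fibers from a
smooth complex threefold to a smooth complex surface, whose general
fiber has genus one. Following~\cite{Cal}, it is a {\em generic
elliptic threefold} if it has a multisection and
\begin{enumerate}
\item no fiber is multiple, that is, each fiber contains a point at
which $f$ is smooth~\cite[2.1]{DG};
\item the singular fibers lie over a reduced irreducible curve $\Delta$
whose singular points are nodes or cusps;
\item the general singular fiber is a rational curve with one node.
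\end{enumerate}
Fix such an $f$. By (1) it has local sections. By (3) the set
$S^\circ\subset S$ of points with integral fiber has discrete
complement.

\subsection{}
Fix a relatively ample line bundle $\cH$, and consider Simpson's moduli
space~\cite{Sim} of semistable sheaves on the fibers with the Hilbert
polynomial of the structure sheaf. The {\em relative Jacobian} $J\to S$
is the closure of its part over $S\setminus\Delta$. (Sheaves with
unequal ranks on the components of a reducible fiber can give further
points of the moduli space. These are not part of $J$, which
in~\cite{Cal} is flat over $S$.)

A {\em small resolution} $\bJ\to J$ is a proper bimeromorphic map from
a manifold whose exceptional locus has codimension at least two. A flat
family of semistable sheaves over an open subset of $\bJ$, twisted or
not, is {\em pseudo-universal} if its classifying map is the given map
to $J$.

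\medskip
\noindent
{\bf Theorem~\ref{thm:main}} (C\u ald\u araru){\bf .}
{\em For any analytic small resolution $\bJ\to J$, with exceptional
locus $E$, the obstruction to a universal sheaf on
$X\times_S(\bJ\setminus E)$ extends uniquely to a class
$\alpha\in\Br(\bJ)$. There is an $\alpha^{-1}$-twisted pseudo-universal
sheaf on $X\times_S\bJ$ whose push-forward to $X\times\bJ$ is the
kernel of an equivalence
\[ \D(\bJ,\alpha)\cong\D(X). \]}

\subsection{}
The proof has three steps. First, if $\cI$ is the ideal of the diagonal
in $X\times_S X$, then the convolution of $\cI$ and $\cI^\vee$ is the
two-term complex $\cO\to\cI^\vee$, which is a shifted line bundle on
the diagonal. Second, locally on $S$ the Jacobian has at most two small
resolutions. Each is a copy of $X$, and up to a line bundle its
pseudo-universal sheaf is $\cI$ or $\cI^\vee$. Third, being a shifted
line bundle on the diagonal is a local property of a kernel, so the
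twisting does not affect it.

We therefore need no equivalence criterion, no Ext groups on $X$ and no
adjoint functors, and Serre duality is used only on curves. A
Weierstrass equation replaces the two geometric inputs of~\cite{Cal},
namely Miranda's description of the fibers~\cite{Mir} and the work of
Oda and Seshadri on reducible curves~\cite{OS}. Apart from standard
sheaf theory we use only the three classical facts stated in
\S\ref{subsec:facts}.

\subsection{}
Several of the ideas come from earlier work. The local identification
of $\bJ$ with $X$, the use of $\cI^\vee$, and the gluing in
Section~\ref{sec:twist} are from~\cite{Cal}. On a single curve $\cI[1]$
is the kernel of the spherical twist by $\cO$, and our computation is
modeled on the inversion of twists by Seidel and Thomas~\cite{ST}.

The closest later result is that of Hern\'andez Ruip\'erez, L\'opez
Mart\'in and Sancho de Salas~\cite[2.16]{HLS}, who show that $\cI$
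gives an autoequivalence of an algebraic genus one fibration, reducible
fibers allowed. (For integral fibers see~\cite{BBHM}, \cite{BK}.) They
deduce this from~\cite{ST} by a fiberwise criterion which rests on
Grothendieck duality. Proposition~\ref{prop:inverse} replaces both of
these ingredients, and applies as it stands to analytic spaces. The
passage from untwisted to twisted equivalences is treated in other
settings in~\cite{DP}, \cite{BB}, \cite{ADM} and~\cite{HS}. Finally,
the contraction to a Weierstrass model is that of Nakayama~\cite{Nak},
and obtaining a flop from the involution of a double cover is
Koll\'ar's device~\cite{Kol}.

\medskip
Section~\ref{sec:diag} contains the convolution, and
Section~\ref{sec:jac} the local description of $\bJ$. We construct
$\alpha$ and the twisted kernel in Section~\ref{sec:twist}, and prove
the theorem in Section~\ref{sec:equiv}.

\medskip
\noindent
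{\bf Conventions.}
Spaces are complex analytic and need not be compact. Algebraic results
on flat projective families which commute with base change apply to
them, since such a family is locally pulled back from a Hilbert scheme.
We write $\cF^\vee=\sHom(\cF,\cO)$ and $X_U=X\times_S U$, and we denote
projections from fiber products by $\pi$ with a subscript.

\section{The ideal of the diagonal}
\label{sec:diag}

In this section we study the ideal of a point on a curve of genus one,
and then let the point and the curve vary.

\subsection{}
\label{subsec:curve}
Let $C$ be a reduced connected projective curve with
$\omega_C\cong\cO_C$, so that $\chi(\cO_C)=0$. Since $C$ is Gorenstein,
a torsion-free sheaf $\cF$ on $C$ satisfies
\[ \sExt^{i}(\cF,\cO_C)=0\ \ (i>0),\qquad \cF^{\vee\vee}=\cF,\qquad
H^i(\cF^\vee)=H^{1-i}(\cF)^*. \]
If $\chi(\cF)=0$, then for any polarization $\cF$ is semistable
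(respectively stable) exactly when its nonzero proper subsheaves have
$\chi\le 0$ (respectively $\chi<0$). Dualizing changes the sign of
$\chi$ and exchanges saturated subsheaves with torsion-free quotients,
so it preserves both conditions.

For $P\in C$ let $\cI_P$ be the ideal of $P$, and let
$1\in H^0(\cI_P^\vee)$ be the inclusion $\cI_P\subset\cO_C$.

\begin{lemma}
\label{lem:curve}
Let $P$ be any point of $C$, and let $Q$ be a smooth point.
\begin{enumerate}
\item[(a)] The map $1:\cO_C\to\cI_P^\vee$ is injective with cokernel
$\cO_P$. Moreover $H^0(\cI_P^\vee)=\C\cdot 1$ and $H^1(\cI_P^\vee)=0$.
\item[(b)] The sheaf $\cI_P(Q)$ is semistable. It is stable if $P$ is a
smooth point on the same component as $Q$.
\item[(c)] If $\Gamma\cong\pj^1$ is a component not containing $Q$,
the sheaves $\cI_P(Q)$ with $P\in\Gamma$ are S-equivalent to one
another and are not stable.
\end{enumerate}
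\end{lemma}

\begin{proof}
(a) Dualize $0\to\cI_P\to\cO_C\to\cO_P\to0$, using
$\sExt^1(\cO_P,\cO_C)=\cO_P$. The cohomology is given by duality, since
$h^0(\cI_P)=0$ and $h^1(\cI_P)=1$.

(b) A nonzero proper ideal $\cG\subset\cO_C$ has $H^0(\cG)=0$ and
$H^1(\cG)^*=\Hom(\cG,\cO_C)\neq0$, so
\begin{equation}
\label{eq:chi}
\chi(\cG)\le-1.
\end{equation}
Twisting by $Q$ raises $\chi(\cG)$ by at most one, which gives the
first claim. In the second case $\cI_P(Q)=\cO_C(Q-P)$, and twisting by
$Q-P$ does not change $\chi(\cG)$.

(c) In the sequence
$0\to\cI_\Gamma(Q)\to\cI_P(Q)\to\cO_\Gamma(-1)\to0$ the outer terms are
nonzero, have $\chi=0$, and do not depend on $P$.
\end{proof}

\subsection{}
\label{subsec:family}
Let $Z\to U$ be a flat projective map of manifolds whose fibers are as
in \S\ref{subsec:curve}. Let $\delta:Z\to Z\times_U Z$ be the diagonal
and $\cI$ its ideal. Since $\cO$ and $\delta_*\cO_Z$ are flat over
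either factor, so is $\cI$, and its fiber over $P$ is $\cI_P$.

The dual $\cI^\vee$ is also flat over either factor, with fibers
$\cI_P^\vee$ (compare~\cite[2.2]{BK}). Indeed, a free resolution of a
stalk of $\cI$ restricts to a resolution on the fiber. The dual complex
is exact in positive degrees on the fiber, by \S\ref{subsec:curve}. By
the local criterion of flatness it is itself exact in positive degrees,
and its $H^0$ is flat and commutes with restriction to the fiber.
Repeating the argument gives $\cI^{\vee\vee}=\cI$.

By Lemma~\ref{lem:curve}(a), the map $1:\cO\to\cI^\vee$ is injective,
and its cokernel is flat over $Z$ with fibers of length one. The
cokernel is killed by $\cI$, because $gh=h(g)\cdot1$ for local sections
$g$ of $\cI$ and $h$ of $\cI^\vee$. Thus we have an exact sequence
\begin{equation}
\label{eq:dual}
0\to\cO\stackrel{1}{\longrightarrow}\cI^\vee\to\delta_*\cN\to0
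\end{equation}
with $\cN$ a line bundle on $Z$. The same lemma gives
$\pi_{2*}\cI^\vee=\cO_Z\cdot1$. As
$\sEnd(\cI^\vee)=\sEnd(\cI)\subset\cI^\vee$, it follows that
\begin{equation}
\label{eq:simple}
\pi_{2*}\sEnd(\cI)=\pi_{2*}\sEnd(\cI^\vee)=\cO_Z.
\end{equation}

\subsection{}
The {\em convolution} of two kernels is defined on the triple fiber
product by
\[ \cF*\cG=\R\pi_{13*}(\pi_{12}^*\cF\lotimes\pi_{23}^*\cG). \]
The following is the main computation of the paper.

\begin{proposition}
\label{prop:inverse}
We have $\cI*\cI^\vee\cong\delta_*\cN[-1]\cong\cI^\vee*\cI$.
\end{proposition}

\begin{proof}
Let $j(P,P')=(P,P,P')$. As $\pi_{12}$ is flat, there is an exact
sequence $0\to\pi_{12}^*\cI\to\cO\to j_*\cO\to0$ on
$Z\times_U Z\times_U Z$. Take its derived tensor product with
$\pi_{23}^*\cI^\vee$ and apply $\R\pi_{13*}$. Because
$\pi_{23}j=\pi_{13}j=\id$, the result is an exact triangle
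\[ \cI*\cI^\vee\longrightarrow\R\pi_{13*}\pi_{23}^*\cI^\vee
\longrightarrow\cI^\vee, \]
in which the second arrow restricts sections along $j$.

The sheaf $\pi_{23}^*\cI^\vee$ is $\pi_{13}$-flat, and its fiber over
$(P,P')$ is $\cI_{P'}^\vee$. By Lemma~\ref{lem:curve}(a) and base
change, the middle term is the sheaf $\cO$, generated by $\pi_{23}^*1$.
This section restricts along $j$ to $1$. The second arrow is therefore
the injection in~\eqref{eq:dual}, and
$\cI*\cI^\vee\cong\delta_*\cN[-1]$.

Exchanging the two factors preserves $\cI$, $\cI^\vee$ and
$\delta_*\cN$, and reverses the order of convolution. This gives the
other isomorphism.
\end{proof}

\section{The relative Jacobian and its resolutions}
\label{sec:jac}

We return to the generic elliptic threefold $f:X\to S$, and describe
$\bJ$ locally on $S$.

\subsection{}
\label{subsec:facts}
We use three classical facts. In the first two, $g:Z\to B$ is a flat
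projective family of {\em integral} curves of arithmetic genus one,
with a section $\sigma$ in its smooth locus.
\begin{enumerate}
\item[(A)] (Weierstrass form~\cite{Del}.) We have
$\omega_{Z/B}\cong g^*\sigma^*\omega_{Z/B}$. A trivialization of
$\sigma^*\omega_{Z/B}$ determines functions $a,b$ on $B$ and sections
$x,y$ of $\cO(3\sigma)$ such that $(x:y:1)$ identifies $Z$ with the
cubic $y^2=x^3+ax+b$ in $\pj^2\times B$, and $\sigma$ with $(0:1:0)$.
\item[(B)] (Abel's theorem~\cite[8.9(iii)]{AK}.) The map
$P\mapsto\cI_P(\sigma)$ is an isomorphism from $Z$ to the relative
moduli space of torsion-free sheaves of rank one and degree zero. All
these sheaves are stable.
\item[(C)] (\cite{Ati}, \cite{Rei}, \cite{Kat}.) The singularity
$uv=t_1^2-t_2^3$ has no small resolution. The ordinary double point
$uv=t_1t_2$ has exactly two, the blow-ups of the ideals $(u,t_1)$ and
$(v,t_1)$.
\end{enumerate}
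We also use Hartogs' theorem in the following form. On a manifold, a
section of a line bundle defined outside an analytic set of codimension
two extends, and if it has no zeros then neither does its extension.
Applied to a Jacobian determinant, this shows that a small resolution
is an isomorphism over the smooth locus.

\subsection{}
\label{subsec:W}
Fix $s\in S$. Choose a ball $U$ around $s$ over which $f$ has a section
$\sigma$, and such that $U^\circ=U\setminus\{s\}$ lies in $S^\circ$.
Since $X$ is smooth, $f$ is smooth along $\sigma$. Trivialize
$\sigma^*\omega_{X/S}$ on $U$, and apply (A) over $U^\circ$.

The fiber $X_s$ has codimension two. By Hartogs' theorem
$\omega_{X/S}$ is trivial on $X_U$, and $a,b,x,y$ extend over $U$. The
section $1$ of $\cO(3\sigma)$ vanishes only along $\sigma$. The section
$y$ has no zero on $\sigma(U^\circ)$, hence none on $\sigma(U)$. We
obtain a proper map
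\[ \rho=(x:y:1):X_U\longrightarrow
W=\{y^2=x^3+ax+b\}\subset\pj^2\times U. \]
It is an isomorphism over $U^\circ$, so it is a small resolution of
$W$. Let $\iota$ be the involution $y\mapsto-y$ of $W$.

\begin{lemma}
\label{lem:W}
Either $\rho$ is an isomorphism, or $W$ has exactly one singular point
$w$, an ordinary double point at the node of $W_s$. In the second case
the small resolutions of $W$ are $\rho$ and $\iota\rho$, the curve
$\Gamma=\rho^{-1}(w)$ is a $\pj^1$, and $X_s$ is reduced.
\end{lemma}

\begin{proof}
Put $D=4a^3+27b^2$. Its zero set is $\Delta\cap U$, since both are
curves and they agree in $U^\circ$. Near a point $t\in U$ with $W_t$
nodal, factor
\[ x^3+ax+b=(x-r)\bigl((x-c)^2-e\bigr), \]
where $r,c,e$ are functions on the base with $r(t)\ne c(t)$ and
$e(t)=0$. Then $D$ is a unit times $e$. In the coordinates
$u,v=x-c\pm y/\sqrt{x-r}$ around the node, $W$ is given by
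\[ uv=e, \]
and $\iota$ exchanges $u$ and $v$. Over a general $t\in\Delta\cap U$
the fiber is nodal and $W\cong X$ is smooth, so $de(t)\neq0$. Hence $D$
is a reduced equation of $\Delta$.

If $W$ is smooth, $\rho$ is an isomorphism. Otherwise the only singular
point $w$ of $W$ is the singular point of the cubic $W_s$. If this were
a cusp, we would have $a(s)=b(s)=0$, and also $db(s)=0$ because $W$ is
singular there. Then $D$ would vanish to order at least three at $s$,
whereas $\Delta$ has only double points. So $w$ is a node of $W_s$, and
$s$ is a node or a cusp of $\Delta$. In suitable coordinates $e$ is
$t_1t_2$ or $t_1^2-t_2^3$.

Since $\rho$ exists, (C) gives $e=t_1t_2$. It also shows that $W$ has
two small resolutions and that $\iota$ exchanges them. Up to this
exchange, $X$ is given near $\Gamma$ by $\mu u=\lambda t_1$,
$\lambda v=\mu t_2$ in $\C^4\times\pj^1$. Its fiber over $t_1=t_2=0$ is
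the reduced curve $\mu u=\lambda v=0$.
\end{proof}

\subsection{}
Every fiber of $f$ is now known to be reduced with trivial dualizing
sheaf, so Section~\ref{sec:diag} applies to $f$. On $X_U\times_U X_U$
put
\[ \cP=\cI\otimes\pi_1^*\cO(\sigma). \]
Both $\cP$ and $\cP^\vee$ are flat families of semistable sheaves over
the second factor.

\begin{proposition}
\label{prop:local}
Let $\bJ\to J$ be any small resolution, with exceptional locus $E$.
There is an isomorphism $\bJ_U\cong X_U$ over $U$ under which one of
$\cP$ and $\cP^\vee$ is pseudo-universal. It identifies $E\cap\bJ_U$
with the exceptional locus of $\rho$, and the sheaves parametrized by
$\bJ_U\setminus E$ are stable.
\end{proposition}

\begin{proof}
Let $\varphi:X_U\to J_U$ be the classifying map of $\cP$. By (B) it is
an isomorphism over $U\cap S^\circ$. Being proper with dense image, it
is surjective. If $\rho$ is an isomorphism, then $U\subset S^\circ$ and
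$X_U\cong J_U\cong\bJ_U$, as required.

Otherwise $\varphi$ is constant on $\Gamma$, by
Lemma~\ref{lem:curve}(c). As $W$ is normal, $\varphi=\psi\rho$ for a
proper map $\psi:W\to J_U$. By Lemma~\ref{lem:curve}, the points of
$W_s\setminus\{w\}$ go to stable line bundles, and $w$ does not. So
$\psi$ is not constant on the irreducible curve $W_s$. It is therefore
finite, and is the normalization of $J_U$. Near a stable line bundle
the moduli space is the relative Picard space, which is smooth because
the fibers are curves. Hence $\psi$ is an isomorphism away from $w$.

It follows that $\bJ_U\to J_U$ lifts to a small resolution of $W$ with
the same exceptional locus. By Lemma~\ref{lem:W} we can identify
$\bJ_U$ with $X_U$ so that its map to $J_U$ is $\psi\rho$ or
$\psi\iota\rho$. The first map classifies $\cP$. The second classifies
$\cP^\vee$: it is enough to check this on the smooth fibers, where
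$\cO(\sigma-\iota P)\cong\cO(P-\sigma)$.
\end{proof}

\section{The twisted kernel}
\label{sec:twist}

\subsection{}
Let $\alpha_{klm}$ be a $2$-cocycle of units on an open cover
$\{V_k\}$. An {\em $\alpha$-twisted sheaf} consists of sheaves on the
$V_k$, with isomorphisms $\theta_{kl}$ on overlaps such that
$\theta_{kk}=\id$, $\theta_{lk}=\theta_{kl}^{-1}$ and
$\theta_{kl}\theta_{lm}\theta_{mk}=\alpha_{klm}$. The class of $\alpha$
lies in the Brauer group if there is a twisted vector bundle of
positive rank. We write $\D(\bJ,\alpha)$ for the derived category of
complexes of twisted sheaves with bounded coherent cohomology. On a
product, twists are understood to be pulled back from $\bJ$.

\subsection{}
\label{subsec:glue}
For each $s\in S$ take a ball $U_s$ as in \S\ref{subsec:W}, and let
$\cU_s$ be the pseudo-universal family over $\bJ_{U_s}$ given by
Proposition~\ref{prop:local}. The balls chosen for two distinct points
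meet only inside $S^\circ$. There the two families consist of stable
sheaves and have the same classifying map, so they differ by a line
bundle pulled back from the parameter space.

Refine the cover $\{\bJ_{U_s}\}$ to a cover $\{V_k\}$ whose nonempty
overlaps are contractible and Stein. These line bundles become trivial,
so we can choose isomorphisms $\theta_{kl}$ between the restricted
families. By~\eqref{eq:simple}, $\theta_{kl}\theta_{lm}\theta_{mk}$ is
multiplication by a unit on $V_k\cap V_l\cap V_m$, which we call
$\alpha_{klm}^{-1}$. This defines a class $\alpha\in H^2(\bJ,\cO^*)$
and an $\alpha^{-1}$-twisted pseudo-universal sheaf $\cU$ on
$X\times_S\bJ$. Over $\bJ\setminus E$ our families are local universal
families of stable sheaves. The restriction of $\alpha$ is thus, by
definition, the obstruction to a universal sheaf.

Locally on $\bJ_{U_s}$ the families $\cU$ and $\cU_s$ are isomorphic.
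By~\eqref{eq:simple} again, $\cM=\pi_{2*}\sHom(\cU_s,\cU)$ is a twisted
line bundle, and $\cU\cong\cU_s\otimes\pi_2^*\cM$. So, identifying
$\bJ$ with $X$ over $U_s$, we have
\begin{equation}
\label{eq:shape}
\cU\cong\cK\otimes(\cL\boxtimes\cM),\qquad
\cK\in\{\cI,\cI^\vee\},\quad \cL=\cO(\pm\sigma).
\end{equation}

\begin{lemma}
\label{lem:brauer}
The class $\alpha$ lies in $\Br(\bJ)$, and no other class in
$H^2(\bJ,\cO^*)$ has the same restriction to $\bJ\setminus E$.
\end{lemma}

\begin{proof}
Let $\cF$ be a member of $\cU$, on a fiber $C$. Quotients of $\cF$ have
$\chi\ge0$, while nonzero subsheaves of $\cH^{-1}|_C$ have $\chi<0$,
by~\eqref{eq:chi} and the ampleness of $\cH$. Hence
$H^1(\cF\otimes\cH)=\Hom(\cF,\cH^{-1}|_C)^*=0$. It follows that
$\pi_{2*}(\cU\otimes\pi_1^*\cH)$ is a twisted vector bundle of rank
$\deg\cH|_C>0$, and so $\alpha\in\Br(\bJ)$.

The set $E$ is a locally finite disjoint union of curves $\Gamma$, so
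for the second claim it suffices to show that $H^2_\Gamma(\cO^*)=0$. As
$\Gamma$ has real codimension four, $H^3_\Gamma(\Z)=0$, and the
exponential sequence reduces us to $H^2_\Gamma(\cO)$. Let $V$ be a
Stein neighborhood of $w$ in $W$, with preimage $\tilde V$ in $\bJ$,
and consider the exact sequence
\[ H^1(V\setminus\{w\},\cO)\to H^2_\Gamma(\cO)\to H^2(\tilde V,\cO). \]
The first group vanishes because $\cO_{W,w}$ has depth
three~\cite{Sch}. The last vanishes because $\tilde V\to V$ is proper
with fibers of dimension at most one.
\end{proof}

\section{The equivalence}
\label{sec:equiv}

\subsection{}
Define functors
\begin{align*}
\Phi&:\D(\bJ,\alpha)\to\D(X), &
\Phi(\cF)&=\R\pi_{1*}(\pi_2^*\cF\lotimes\cU),\\
\Psi&:\D(X)\to\D(\bJ,\alpha), &
\Psi(\cG)&=\R\pi_{2*}(\pi_1^*\cG\lotimes\cU^\vee).
\end{align*}
They preserve boundedness and coherence, because the projections from
$X\times_S\bJ$ are flat and proper, and by~\eqref{eq:shape} both
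kernels are flat over both factors. By the projection formula, $\Phi$
is also the integral functor defined by the push-forward of $\cU$ to
$X\times\bJ$.

As usual, the kernel of a composite is the convolution of the kernels
(\cite{Muk}; see~\cite[\S3.1]{BB} for analytic spaces over a base).
This uses only flat base change and the projection formula, for maps
which are projective locally on $S$. Both hold with twists: whenever we
push forward, the twist is pulled back from the target, so the natural
comparison map can be tested on open subsets of the target on which the
twist is trivial.

\begin{theorem}
\label{thm:main}
Let $X\to S$ be a generic elliptic threefold with relative Jacobian
$J$. For any analytic small resolution $\bJ\to J$, with exceptional
locus $E$, the obstruction to a universal sheaf on
$X\times_S(\bJ\setminus E)$ extends uniquely to a class
$\alpha\in\Br(\bJ)$. There is an $\alpha^{-1}$-twisted pseudo-universal
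sheaf on $X\times_S\bJ$ whose push-forward to $X\times\bJ$ is the
kernel of an equivalence $\D(\bJ,\alpha)\cong\D(X)$.
\end{theorem}

\begin{proof}
After \S\ref{subsec:glue} and Lemma~\ref{lem:brauer}, it remains to
show that $\Phi$ is an equivalence. Write $\cU^t$ for $\cU$ regarded as
a sheaf on $\bJ\times_S X$. The kernels of $\Psi\Phi$ and $\Phi\Psi$
are $\cU^t*\cU^\vee$ on $\bJ\times_S\bJ$ and $\cU^\vee*\cU^t$ on
$X\times_S X$. The first is twisted by $\alpha^{-1}\boxtimes\alpha$,
which is canonically trivial along the diagonal. The second is
untwisted.

Restrict to a ball $U_s$ and substitute~\eqref{eq:shape}. The line
bundles on the middle factor cancel, and those on the outer factors
pass through $\R\pi_{13*}$. Since $\cK$ is symmetric, we find
\begin{align*}
\cU^t*\cU^\vee&\cong(\cK*\cK^\vee)\otimes(\cM\boxtimes\cM^{-1}),\\
\cU^\vee*\cU^t&\cong(\cK^\vee*\cK)\otimes(\cL^{-1}\boxtimes\cL).
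\end{align*}
By Proposition~\ref{prop:inverse}, each of these has a single
cohomology sheaf, in degree one, and that sheaf is a line bundle on the
diagonal. This property is local, so it holds over all of $S$. There
are therefore line bundles $\cN_\bJ$ on $\bJ$ and $\cN_X$ on $X$ with
\[ \Psi\Phi\cong(\,\cdot\,\otimes\cN_\bJ)[-1],\qquad
\Phi\Psi\cong(\,\cdot\,\otimes\cN_X)[-1]. \]
Both composites are equivalences, and hence so is $\Phi$.
\end{proof}

\subsection{}
The proof also gives the inverse of $\Phi$, namely
$\cN_\bJ^{-1}\otimes\Psi(\,\cdot\,)[1]$. It makes no use of the
multisection, and $\Delta$ may be reducible, provided that the general
fiber over each of its components is a rational curve with one node.

\end{document}
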